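\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cmax}{|\mathcal C_{\max}|}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\vep}{\varepsilon}
\newcommand{\BB}{\mathcal B}
\newcommand{\JJ}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}

\title{Sharp cluster tails at finite size\\ for critical rank-one random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a critical rank-one random graph with power-law exponent $\tau\in(3,4)$, the largest cluster has order $n^\rho$ vertices, where $\rho=(\tau-2)/(\tau-1)$. Van der Hofstad, Kliem and van Leeuwaarden found the upper tail of its scaling limit. We find the upper tail in the finite graph. The probabilities that the largest cluster has exactly $k$ vertices, or at least $k$ vertices, are determined up to a factor $1+O((n^\rho/k)^{\tau-1})$, uniformly from $k$ of order $n^\rho$ to $k$ of order $n$. For the scaling limit this gives the known tail with an error rate, and the asymptotics of the density. The formulas hold for a class of weights that need not have a limiting distribution and that includes weights with bounded third moment. The proof rests on an estimate for the probability that a rank-one graph is connected, valid for arbitrary weights with an absolute constant.
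\end{abstract}

\noindent{\bf MSC2020 subject classification.} 60C05, 05C80, 60F10.

\section{Introduction}

In the Erd\H os--R\'enyi graph with edge probability $(1+\lambda n^{-1/3})/n$, the size $\Cmax$ of the largest cluster has order $n^{2/3}$, and Aldous \cite{Ald} identified its limit law. Pittel \cite{Pit} showed that
\begin{equation}\label{pittel}
\lim_{n\to\infty}\prob(\Cmax\ge Un^{2/3})=\sqrt{\frac{8}{9\pi}}\,U^{-3/2}\e^{-U(U-2\lambda)^2/8}(1+o(1)),\qquad U\to\infty,
\end{equation}
where the constant is the corrected one of Roberts \cite{Rob}. Roberts also let $U$ grow with $n$, and obtained tail and point probabilities for cluster sizes up to $n^{3/4}$. Estimates of this kind are needed whenever the probability of interest tends to zero with $n$, as in the study of dynamical random graphs \cite{BBR}.

For inhomogeneous graphs whose degrees have infinite third moment, the counterpart of the iterated limit \eqref{pittel} is the main theorem of van der Hofstad, Kliem and van Leeuwaarden \cite{HKL}. Here we prove sharp tail and point asymptotics for these graphs at finite $n$, from the critical scale up to clusters of linear size.

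\subsection{Rank-one random graphs}

Given weights $x_1\ge\dots\ge x_n>0$, join distinct $i,j\in[n]$ independently with probability $1-\e^{-x_ix_j}$. We write
\[
x_A=\sum_{i\in A}x_i,\qquad X=x_{[n]},\qquad \nu=\sum_{i\in[n]}x_i^2 .
\]
Criticality corresponds to $\nu\approx1$.

The main example is the Norros--Reittu graph studied in \cite{BHL,HKL}, which we call the \emph{power-law model}. Let $W\ge0$ have distribution function $F$, where
\[
1-F(w)\sim c_Fw^{-(\tau-1)}\quad(w\to\infty),\qquad \tau\in(3,4),\qquad \E[W^2]=\E[W].
\]
Put $\alpha=1/(\tau-1)$, $\rho=1-\alpha$ and $\eta=1-2\alpha$. For fixed $\lambda\in\mathbb R$, take
\begin{equation}\label{NR}
w_i=\inf\{w\ge0\colon 1-F(w)\le i/n\},\qquad \ell_n=\sum_iw_i,\qquad x_i=w_i\sqrt{(1+\lambda n^{-\eta})/\ell_n}.
\end{equation}
Vertices of weight zero are isolated, and we discard them.

\subsection{Known tails for $\tau\in(3,4)$}

Bhamidi, van der Hofstad and van Leeuwaarden established the scaling limit.

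\begin{Theorem}[Scaling limit {\cite[Theorem 1.1]{BHL}}]\label{thm-BHL}
In the power-law model, $n^{-\rho}\Cmax$ converges in distribution to a non-degenerate random variable $\gamma_1(\lambda)$.
\end{Theorem}

Let $a=c_F^\alpha/\E[W]$. The result that we improve is the following.\footnote{The first arXiv version of \cite{HKL} writes the event as $\{\gamma_1(\lambda)>aU\}$. The time change $t\mapsto at$ that normalises the limiting process there leads to the form used here.}

\begin{Theorem}[Tail of the scaling limit {\cite[Theorem 1.6]{HKL}}]\label{thm-HKL}
There are constants $A_0,I_0>0$ and $\kappa_{ij}\in\mathbb R$ such that, as $U\to\infty$,
\[
\prob(a\gamma_1(\lambda)>U)=\frac{A_0+o(1)}{U^{(\tau-1)/2}}\exp\Big(-I_0U^{\tau-1}+\sum_{i+j\ge1}\kappa_{ij}U^{\tau-1-i(\tau-2)-j(\tau-3)}\Big).
\]
\end{Theorem}

At finite $n$, van der Hofstad \cite{Hof} proved that $\prob(\Cmax>Un^\rho)\le C/U$. For exactly Pareto $F$ and $U=O(n^{(5-\tau)/(3\tau-3)})$, De Ambroggio and Pachon \cite{DP} improved the bound to $CU^{-1}\e^{-cU}$. Bhamidi, Budhiraja and Ray \cite{BBR} recently found the leading exponential rate of moderate deviations of the largest cluster weight, uniformly over weights in the Erd\H os--R\'enyi universality class. On the linear scale, Andreis, K\"onig, Langhammer and Patterson \cite{AKLP} proved a large deviation principle for compact type spaces. Hu and Sun \cite{HS} obtained local asymptotics inside the critical window for bounded kernels. We know of no earlier sharp estimate at finite $n$ for $\tau\in(3,4)$.

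\subsection{Main results}

Let $\KL(p\|q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$. For real $k\in(0,n]$, define
\begin{equation}\label{I}
I(k)=\min\Big\{\sum_i\KL\big(p_i\,\|\,1-\e^{-ux_i}\big)\colon\ p\in[0,1]^n,\ \sum_ip_i=k,\ u=\sum_ix_ip_i\Big\}.
\end{equation}
For $\nu<2$ this is a strictly convex problem in $p$. From now on $p$ and $u$ denote the values at the minimum. One may think of $p_i$ as the chance that $i$ lies in the large cluster, and of $u$ as the weight of that cluster. We use the functions
\[
h(y)=\frac y{\e^y-1},\quad f(y)=y(1-h(y)),\quad \sigma(y)=\e^yh(y)^2,\quad g_\vartheta(y)=\vartheta y-h(y)(1-\e^{-\vartheta y}).
\]
For $k<n$, put
\[
y_i=ux_i,\qquad v_i=p_i(1-p_i),\qquad v=\sum_iv_i,\qquad \tilde x_i=\frac{x_i}{1-\e^{-y_i}}-\frac1u\in[0,x_i].
\]
Let $S_{11},S_{12},S_{22}$ be the values of $S(r,s)=\sum v_ir_is_i-v^{-1}\sum v_ir_i\sum v_is_i$ at $(x,x)$, $(x,\tilde x)$ and $(\tilde x,\tilde x)$. Finally, set
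\begin{equation}\label{params}
\begin{gathered}
z=I'(k),\qquad \kappa=u^{-2}\sum_ip_if(y_i),\qquad m=u^{-2}\sum_ip_i\sigma(y_i),\\
\Delta=v\big[(1-S_{12})^2+S_{11}(m-S_{22})\big],\qquad
\Psi(k)=\frac{\kappa}{\sqrt{2\pi\Delta}}\,\e^{-I(k)}.
\end{gathered}
\end{equation}
We write $r\asymp s$ when $r/s$ lies between two positive constants.

\begin{Theorem}[Cluster tails at finite size for $\tau\in(3,4)$]\label{thm-main}
Consider the power-law model and fix $\vep>0$. There is a constant $C$ such that, for all large $n$ and all integers $k$ with
\[
Cn^\rho\le k\le(1-F(0)-\vep)n,
\]
the following holds with $N=(k/n^\rho)^{\tau-1}$:
\begin{equation}\label{main}
\prob(\Cmax=k)=\Psi(k)\big(1+O(N^{-1})\big),\qquad
\prob(\Cmax\ge k)=\frac{\Psi(k)}{1-\e^{-z}}\big(1+O(N^{-1})\big).
\end{equation}
Moreover,
\begin{equation}\label{orders}
I(k)\asymp N,\qquad \prob(\Cmax\ge k)\asymp N^{-1/2}\e^{-I(k)}.
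\end{equation}
All constants depend only on $F$, $\lambda$ and $\vep$.
\end{Theorem}

The fraction $1-F(0)$ cannot be increased, since it is the limiting fraction of vertices with positive weight.

To state the consequence for the scaling limit, let $\beta=\lambda\E[W]c_F^{-2\alpha}+\zeta(2\alpha)$, where $\zeta$ is the Riemann zeta function. Put $\mathsf y_i=Ui^{-\alpha}$ and
\[
\Lambda_U(\vartheta)=\beta\vartheta U^2+\sum_{i\ge1}\Big[\log\big(\e^{-\mathsf y_i}+\e^{\vartheta\mathsf y_i}(1-\e^{-\mathsf y_i})\big)-\vartheta\mathsf y_i^2\Big].
\]
For large $U$, this strictly convex function has a minimiser $\vartheta_U>0$. Define $\mathsf p_i$ by $\mathsf p_i/(1-\mathsf p_i)=\e^{\vartheta_U\mathsf y_i}(\e^{\mathsf y_i}-1)$, and let
\[
\mathsf K=\sum_i\mathsf p_if(\mathsf y_i),\qquad \mathsf Z=\sum_i\mathsf p_ig_{\vartheta_U}(\mathsf y_i),\qquad \mathsf V=\sum_i\mathsf p_i(1-\mathsf p_i)\mathsf y_i^2 .
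\]

\begin{Theorem}[Density and tail of the scaling limit]\label{thm-limit}
For some $U_0$, the law of $a\gamma_1(\lambda)$ is absolutely continuous on $(U_0,\infty)$. For $U>U_0$, a version of its density and its tail $\prob(a\gamma_1(\lambda)>U)$ are, respectively,
\[
\frac{\mathsf K\,\e^{\Lambda_U(\vartheta_U)}}{U\sqrt{2\pi\mathsf V}}\big(1+O(U^{-(\tau-1)})\big)
\qquad\text{and}\qquad
\frac{\mathsf K\,\e^{\Lambda_U(\vartheta_U)}}{\mathsf Z\sqrt{2\pi\mathsf V}}\big(1+O(U^{-(\tau-1)})\big).
\]
\end{Theorem}

This contains Theorem \ref{thm-HKL}. Indeed, $\mathsf K,\mathsf Z,\mathsf V$ are Riemann sums asymptotic to multiples of $U^{\tau-1}$, and $\Lambda_U(\vartheta_U)$ differs by $o(1)$ from the exponent that is expanded in \cite[Proposition 2.1]{AHKL}.

The power law enters the proof only through the function
\[
\Gamma(t)=\sum_ix_i^2\,(tx_i\wedge1).
\]

\begin{Theorem}[General weights]\label{thm-general}
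For every $b\in(0,1)$ there is $\vep_0>0$ with the following property. Let $k$ be a positive integer, put $\Gamma_k=\Gamma(k/\sqrt n)$ and $N=k^2\Gamma_k/n$, and assume that
\begin{itemize}
\item[\rm(A1)] $x_i\ge b/\sqrt n$ for at least $k+bn$ indices $i$;
\item[\rm(A2)] $\Gamma(s)\le b^{-1}(s/t)^b\,\Gamma(t)$ for $0<s\le t\le\sqrt n$;
\item[\rm(A3)] $|\nu-1|\le\vep_0\Gamma_k$ and $N\ge1/\vep_0$.
\end{itemize}
Then \eqref{main} and \eqref{orders} hold, with constants that depend only on $b$.
\end{Theorem}

These results concern the edge probabilities $1-\e^{-x_ix_j}$. We make no finite-size claim for asymptotically equivalent models, since such an equivalence need not preserve small probabilities.

\paragraph{The Erd\H os--R\'enyi class.}
If (A1) holds and $\sqrt n\sum x_i^3$ is bounded, then $\Gamma(t)\asymp t/\sqrt n$ for $t\le\sqrt n$. So (A2) holds for small $b$, and $N\asymp k^3/n^2$. For equal weights, $p_i=k/n$, $\kappa=1-h(y_1)$ and $\Delta=k(1-k/n)$. When $x_i^2=1/n$ and $k=o(n^{3/4})$, this gives $I(k)=k^3/(8n^2)+o(1)$, $z\sim3k^2/(8n^2)$ and $\kappa\sim k/(2n)$. Thus \eqref{main} returns the constant in \eqref{pittel}.

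\section{Overview of the proofs}

The proof in \cite{HKL} tilts the limiting exploration process and shows that its path stays positive. We keep the idea of exponential tilting from \cite{AHKL,HKL}, and apply it to the vertex set of the cluster in the finite graph. There are three steps:
\begin{itemize}
\item[(i)] estimate the probability that a given set $A$ is a cluster;
\item[(ii)] write the sum over all $A$ of size $k$ as an expectation under a product measure;
\item[(iii)] evaluate this expectation by Fourier analysis.
\end{itemize}
This section states the outcome of each step and deduces the theorems.

Unless stated otherwise, we assume (A1)--(A3), the positive constants $c,C$ depend only on $b$, and $\vep_0$ is small in terms of $b$. The function $\Gamma(t)$ is non-decreasing and at most $\nu$, while $\Gamma(t)/t$ is non-increasing. From (A1) and (A3),
\begin{equation}\label{basic}
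\nu\le6/5,\qquad X\le2\sqrt n,\qquad ck/n\le\Gamma_k\le2,\qquad N\le2k^2/n\le2k .
\end{equation}
In particular, $n$ is large. By (A2) with $t=\sqrt n$, we have $1\le N\le Cn(k/n)^{2+b}$, so that
\begin{equation}\label{poly}
k^2/n\ge cn^{b/(2+b)}.
\end{equation}
We call a quantity \emph{negligible} if it is $O(\e^{-n^c})$.

\subsection{Connectivity of a prescribed set}

For non-empty $A\subseteq[n]$, define $K(A)$ and $\kappa(A)$ by
\[
\prob(\text{the graph induced on $A$ is connected})=K(A)\prod_{i\in A}(1-\e^{-x_ix_A}),
\]
\[
\kappa(A)=1-\sum_{i\in A}\frac{x_i^2}{\e^{x_ix_A}-1}=x_A^{-2}\sum_{i\in A}f(x_ix_A).
\]

\begin{Proposition}[Connectivity for arbitrary weights]\label{prop-conn}
There is an absolute constant $C$ such that, for all positive weights and all non-empty $A$,
\[
\kappa(A)-Cx_A^{-2}\le K(A)\le\kappa(A)+6x_A^{-2}.
\]
\end{Proposition}

No assumption on the weights is made here. For equal weights with $x_ix_A$ bounded below, the relation $K(A)\sim\kappa(A)$ is Stepanov's formula \cite{Ste70}; see also Chinyaev and Shklyaev \cite{CS}. Proposition \ref{prop-conn} is proved in Section \ref{sec-conn}.

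Let $Z_j$ be the number of clusters with $j$ vertices. Since $A$ has no edge to its complement with probability $\e^{-x_A(X-x_A)}$,
\begin{equation}\label{first-moment}
\E[Z_j]=\sum_{|A|=j}K(A)\pi_{x_A}(A),\qquad \pi_t(A)=\prod_{i\in A}(1-\e^{-tx_i})\prod_{i\notin A}\e^{-tx_i}.
\end{equation}

\subsection{Tilting the vertex set}

The next result is proved in Section \ref{sec-tilt}. In it, $k$ need not be an integer.

\begin{Proposition}[The optimal tilt]\label{prop-tilt}
{\rm(a)} If $\nu<2$, then for every $k\in(0,n)$ the minimiser in \eqref{I} is unique and smooth in $k$, and
\begin{equation}\label{saddle}
\frac{p_i}{1-p_i}=\e^{z+\theta x_i}(\e^{y_i}-1),\qquad\text{where}\quad\theta=\sum_i\frac{p_ix_i}{1-\e^{-y_i}}-X.
\end{equation}
With $\vartheta=\theta/u$,
\begin{equation}\label{z-eq}
(1-\e^{-z})\sum_ip_ih(y_i)\e^{-\vartheta y_i}=\sum_ip_ig_\vartheta(y_i).
\end{equation}
{\rm(b)} Under {\rm(A1)--(A3)}, the function $I$ is increasing on $[k,n]$, and
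\begin{gather*}
u\asymp k/\sqrt n,\qquad\vartheta\asymp1,\qquad z\asymp N/k,\qquad I(k)\asymp N,\qquad p_i\asymp y_i\wedge1,\qquad 1-p_i\le\e^{-y_i},\\
v\asymp k,\qquad m\asymp n/k,\qquad\kappa\asymp\Gamma_k,\qquad\Delta\asymp n\Gamma_k .
\end{gather*}
{\rm(c)} Under {\rm(A1)--(A3)}, the derivatives of $\log z$, $\log\kappa$ and $\log\Delta$ in $k$ are $O(1/k)$.
\end{Proposition}

By (b) and \eqref{basic}, negligible quantities are $O(\kappa\Delta^{-1/2}N^{-1})$.

Under the tilted measure $\tP$, let the random set $A$ contain each $i$ independently with probability $p_i$. Put
\[
\xi_i=\mathbf 1_{\{i\in A\}}-p_i,\qquad\delta=\sum_ix_i\xi_i=x_A-u,\qquad\tilde\delta=\sum_i\tilde x_i\xi_i,\qquad m_A(t)=t^{-2}\sum_{i\in A}\sigma(tx_i).
\]

\begin{Lemma}[Change of measure]\label{lem-change}
Assume only that $\nu\le6/5$ and $0<k<n$. If $|A|=k$, then
\begin{equation}\label{change}
\pi_{x_A}(A)=\e^{-I(k)}\,\tP(A)\,\e^{\delta\tilde\delta-\hat m\delta^2/2},\qquad\hat m=2\int_0^1(1-s)\,m_A(u+s\delta)\,ds\ge0 .
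\end{equation}
Moreover, $\tE[\e^{3\delta\tilde\delta/2}]\le C$.
\end{Lemma}

\begin{proof}
The function $\log(\pi_u(A)/\tP(A))$ is affine in $\xi$ and has mean $-I(k)$. By \eqref{saddle} it equals $-I(k)-\sum(z+\theta x_i)\xi_i$, which is $-I(k)-\theta\delta$ when $|A|=k$. For such $A$, the map $t\mapsto\log\pi_t(A)$ has derivative $\theta+\tilde\delta$ at $u$, and second derivative $-m_A(t)$ at $t$. Taylor's formula gives \eqref{change}.

Next, $\delta\tilde\delta\le V^2$ for $V=(\delta+\tilde\delta)/2$. By Hoeffding's lemma,
\begin{equation}\label{hoeff}
\tE[\e^{sV}]\le\e^{\nu s^2/8}\le\e^{3s^2/20},\qquad s\in\mathbb R.
\end{equation}
Averaging over a centred Gaussian $s$ of variance $3$ bounds $\tE[\e^{3V^2/2}]$.
\end{proof}

If $x_A>1$, then $K(A)\le7$. For lighter sets, a union bound over spanning trees and Cayley's formula \eqref{cayley} bound the probability of connectivity by $x_A^{|A|-2}\prod_{i\in A}x_i$. For $j\ge2$, the sets with $x_A\le1$ therefore contribute at most $X^j/j!\le(\e X/j)^j$ to \eqref{first-moment}. Together with Lemma \ref{lem-change}, and with $\pi_X([n])=\e^{-I(n)}$, this yields
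\begin{equation}\label{crude}
\E[Z_j]\le C\e^{-I(j)}+(\e X/j)^j,\qquad k\le j\le n .
\end{equation}
Since $I(k)\le Ck$, and $X/k\le Cn^{-c}$ by \eqref{poly},
\begin{equation}\label{light}
\e^{I(k)}\sum_{j\ge k}(\e X/j)^j\quad\text{is negligible.}
\end{equation}

\subsection{Counting clusters of a given size}

In Section \ref{sec-gauss} we show that $K(A)$ and $\hat m$ may be replaced by $\kappa$ and $m$, and that $(|A|,\delta,\tilde\delta)$ may be treated as Gaussian. The outcome is as follows.

\begin{Proposition}[Expected number of clusters]\label{prop-count}
Under {\rm(A1)--(A3)}, $\E[Z_k]=\Psi(k)(1+O(1/N))$.
\end{Proposition}

\subsection{Completion of the proofs}

\paragraph{Proof of Theorem \ref{thm-general}.}
For $j\in[k,k+bn/2]$, the assumptions hold with $(j,b/2)$ in place of $(k,b)$. So Propositions \ref{prop-tilt} and \ref{prop-count} apply at $j$, with a value of $N$ that is no smaller. In this range $I'(j)\asymp j\Gamma_j/n\ge cz$. Also, $I'(j)\ge c$ on its upper half. Hence $I(j)\ge I(k)+cn$ for all $j\ge k+bn/2$. By \eqref{crude} and \eqref{light}, $\e^{I(k)}\sum_{j>k+bn/2}\E[Z_j]$ is negligible.

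Now let $0\le l\le bn/2$, and recall that $1/k\asymp z/N$ and $z\le C$. Proposition \ref{prop-tilt}(c) gives
\[
\frac{\Psi(k+l)}{\Psi(k)}=\e^{-zl}\Big(1+O\Big(\frac{zl+z^2l^2}N\Big)\Big)\qquad\text{if }zl\le\sqrt N .
\]
For all $l$ in the range, this ratio is at most $(1+l/k)^C\e^{-czl}\le\e^{-czl/2}$. Since $\sqrt N/z\le bn/2$, summation over $l$ yields
\[
\Sigma:=\sum_{j\ge k}\E[Z_j]=\frac{\Psi(k)}{1-\e^{-z}}\big(1+O(1/N)\big)\asymp N^{-1/2}\e^{-I(k)}.
\]
In particular, $\Sigma\le C\e^{-cN}$.

Given that $A$ is a cluster, the graph on $[n]\setminus A$ has its unconditional law. The probability that it has a cluster of size at least $k$ is thus at most $\prob(\Cmax\ge k)\le\Sigma$. Therefore
\[
(1-\Sigma)\E[Z_j]\le\prob(\Cmax=j)\le\E[Z_j],\qquad j\ge k,
\]
and \eqref{main}--\eqref{orders} follow. \qed

\paragraph{Proof of Theorem \ref{thm-main}.}
We check (A1)--(A3). Discarding zero weights changes $n$ by a bounded factor, which affects only constants. The weights $w_i$ with $i\le(1-F(0)-\vep/2)n$ are bounded below, so (A1) holds.

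Next, $w_i\le C(n/i)^\alpha$ for all $i$, and $w_i\ge c(n/i)^\alpha$ for $i\le cn$. Splitting the sum at $i=ns^{\tau-1}$ gives
\[
\Gamma(s\sqrt n)\asymp\frac1n\sum_{i\le n}(n/i)^{2\alpha}\big(s(n/i)^\alpha\wedge1\big)\asymp s^{\tau-3}\wedge sn^{3\alpha-1},\qquad0<s\le1 .
\]
This proves (A2) for small $b$. It also shows that $\Gamma_k\asymp(k/n^\rho)^{\tau-3}n^{-\eta}$ and $k^2\Gamma_k/n\asymp(k/n^\rho)^{\tau-1}$ for $k\ge n^\rho$.

Finally, let $w(\cdot)$ be the non-increasing quantile function in \eqref{NR}, so that $w_i=w(i/n)$. Then
\[
\E[W^2]-\frac1n\sum_iw_i^2=\sum_i\int_{(i-1)/n}^{i/n}(w(s)^2-w_i^2)\,ds .
\]
The terms with $i>M$ add up to at most $w_M^2/n\le CM^{-2\alpha}n^{-\eta}$. The first $M$ terms add up to $c_F^{2\alpha}n^{-\eta}(M^\eta/\eta-\sum_{i\le M}i^{-2\alpha}+o(1))$. The same argument gives $\ell_n/n=\E[W]+O(n^{-\rho})$. Letting $n$ and then $M$ tend to infinity, we recover the expansion from \cite{BHL},
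\begin{equation}\label{nu}
n^\eta(\nu-1)\to\lambda+c_F^{2\alpha}\zeta(2\alpha)/\E[W].
\end{equation}
Thus (A3) holds once $k/n^\rho$ is large enough. \qed

\paragraph{Proof of Theorem \ref{thm-limit}.}
Fix a large $U$, and let $n\to\infty$ with $ak/n^\rho\to U$. In this limit constants may depend on $U$. By Proposition \ref{prop-tilt}, $z=O(1/k)$, $\vartheta\asymp1$, $y_i\le Ci^{-\alpha}$ and $u^4/k\asymp k^3/n^2\to0$. By \eqref{saddle}, $p_i=y_i+O(zy_i+y_i^2)$. Summing over $i$ gives $k\sim uX$. With \eqref{nu}, it follows that
\[
y_i\to\mathsf y_i,\qquad(\nu-1)u^2\to\beta U^2 .
\]
From \eqref{saddle} and $\sum p_iy_i=u^2$,
\begin{align*}
-I(k)&=\sum_i\Big[\log\big(\e^{-y_i}+\e^{z+\vartheta y_i}(1-\e^{-y_i})\big)-\vartheta y_i^2\Big]-zk+\vartheta(\nu-1)u^2,\\
0&=\sum_iy_i(p_i-y_i)+(\nu-1)u^2 .
\end{align*}
Replace $z$ by $0$ on the right-hand sides, keeping $u$ and $\vartheta$ fixed. The first is stationary at the true $z$, so it changes by $O(z^2k)=o(1)$. The second changes by $O(zu^2)=o(1)$. The summands are then $O(i^{-3\alpha})$, and $3\alpha>1$. By dominated convergence, every limit point of $\vartheta$ is a zero of $\Lambda_U'$. Hence $\vartheta_U$ exists, $\vartheta\to\vartheta_U$ and $I(k)\to-\Lambda_U(\vartheta_U)$.

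Similarly, $u^2\kappa\to\mathsf K$. Each of $v$, $u^2m$ and $\sum p_ih(y_i)\e^{-\vartheta y_i}$ equals $k+O(u^2)$. So \eqref{z-eq} gives $zk\to\mathsf Z$. Further, $u^2S_{11}=\sum v_iy_i^2+O(u^4/k)\to\mathsf V$, while $S_{12},S_{22}\to0$. Thus $\Delta\sim k^2\mathsf V/u^4$, and
\[
k\Psi(k)\to\frac{\mathsf K\,\e^{\Lambda_U(\vartheta_U)}}{\sqrt{2\pi\mathsf V}},\qquad
\frac{\Psi(k)}{1-\e^{-z}}\to\frac{\mathsf K\,\e^{\Lambda_U(\vartheta_U)}}{\mathsf Z\sqrt{2\pi\mathsf V}} .
\]
These limits hold along every sequence with $ak/n^\rho\to U$, so they are locally uniform in $U$. The error constants in \eqref{main} do not depend on $U$. Sum the first formula in \eqref{main} over $ak/n^\rho\in(U_1,U_2]$ and apply Theorem \ref{thm-BHL}. This bounds the mass of each such interval above and below by the integrals of the claimed density bounds, which proves the assertion on the density. The second formula in \eqref{main} gives the tail. \qed

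\section{Connectivity: Proof of Proposition \ref{prop-conn}}\label{sec-conn}

In this section only, $u=x_A$ and $y_i=x_ix_A$, and constants are absolute. We write $\nu_A=\sum_{i\in A}x_i^2$.

We use the commutative real algebra generated by $t_1,\dots,t_n$ subject to $t_i^2=0$. The use of such algebra for this model goes back to Stepanov \cite{Ste69}. The coefficient of $\prod_{i\in A}t_i$ in an element $\Phi$ is written $\Phi(A)$, and inequalities are meant coefficientwise. Logarithms and inverses of elements with constant term $1$ are finite power series. The map $D$ given by $(D\Phi)(A)=\nu_A\Phi(A)$ is a derivation.

We need two classical facts. The first is the weighted Cayley formula,
\begin{equation}\label{cayley}
T(A):=\sum_{\text{trees on }A}\ \prod_{\text{edges }ij}x_ix_j=u^{|A|-2}\prod_{i\in A}x_i ,
\end{equation}
and we set $T(\varnothing)=0$. The second is Penrose's inequality \cite{Pen}: for $q_{ij}\in[0,1]$,
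\begin{equation}\label{penrose}
0\le(-1)^{|A|-1}\sum_{\text{connected graphs on }A}\ \prod_{\text{edges }ij}(-q_{ij})\le\sum_{\text{trees on }A}\ \prod_{\text{edges }ij}q_{ij}.
\end{equation}

\paragraph{Step 1: Two identities.}
Let $G(A)=\e^{x_A^2/2}$, $\bar G(A)=(-1)^{|A|}\e^{-x_A^2/2}$, $P=G\bar G$ and $\bar T=-\log\bar G$. With $q_{ij}=1-\e^{-x_ix_j}$ we have $\bar G(A)=(-1)^{|A|}\e^{-\nu_A/2}\prod_{i<j}(1-q_{ij})$, the product being over pairs in $A$. The exponential formula and \eqref{penrose} give
\begin{equation}\label{Tbar}
0\le\bar T\le T .
\end{equation}
For $B\subseteq A$ we have $x_B^2-x_{A\setminus B}^2=\sum_{i\in B}y_i-\sum_{i\in A\setminus B}y_i$. Hence
\[
P(A)=\prod_{i\in A}2\sinh(y_i/2)=\e^{u^2/2}\prod_{i\in A}(1-\e^{-y_i}),\qquad
(G\,D\bar G)(A)=-P(A)\sum_{i\in A}\frac{x_i^2}{\e^{y_i}-1}.
\]
The probabilities of the possible partitions of $A$ into connected components sum to one. Multiplying this identity by $\e^{u^2/2}$ shows that $(\log G)(A)$ is $\e^{u^2/2}$ times the probability that $A$ is connected. Since $G\,D\bar G=-P\,D\bar T$, we obtain, for $A\ne\varnothing$,
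\begin{equation}\label{two-id}
K(A)P(A)=(\log P+\bar T)(A),\qquad\kappa(A)P(A)=\big(P(1-D\bar T)\big)(A).
\end{equation}

\paragraph{Step 2: Decomposition into blocks.}
A \emph{configuration} on $A$ is a point $s\in(0,u]^A$. Let $\mathcal A(s)=\sum_{i\in A}x_is_i-u^2/2$. Then
\[
P(A)=\int\e^{\mathcal A(s)}\prod_{i\in A}x_i\,ds_i,\qquad P_0(A):=\prod_{i\in A}y_i=\int\prod_{i\in A}x_i\,ds_i .
\]
Call $r\in(0,u]$ a \emph{cut} if $\sum_{i\colon s_i\le r}x_i=r$, and call $s$ \emph{irreducible} if $u$ is its only cut. Let $J(A)$ and $J_0(A)$ be the two integrals restricted to irreducible configurations, with $J(\varnothing)=J_0(\varnothing)=0$.

The cuts split a configuration uniquely into an ordered sequence of translated irreducible configurations, which we call blocks. The function $\mathcal A$ is additive over the blocks. Therefore
\[
P=(1-J)^{-1},\qquad P_0=(1-J_0)^{-1}.
\]
Off a null set, the reflection $s_i\mapsto u-s_i$ preserves irreducibility and changes the sign of $\mathcal A$. So $\e^{\mathcal A}$ may be replaced by $\cosh\mathcal A$ in the definition of $J$, and
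\begin{equation}\label{JJ0}
J\ge J_0 .
\end{equation}

\paragraph{Step 3: The upper bound.}
Merging a non-empty set $B\subseteq A$ into one vertex in \eqref{cayley} shows that the forests on $A$ with root set $B$ have total weight $x_Bu^{|A|-|B|-1}\prod_{i\in A\setminus B}x_i$. Thus, for $l\ge1$,
\[
\varpi_l:=\frac{(DT)^l(A)}{P_0(A)}=l!\sum_{B\subseteq A,\,|B|=l}\frac{x_B}u\prod_{i\in B}\frac{x_i}u .
\]
This is the probability that independent draws from the law $(x_i/u)_{i\in A}$ first repeat at draw $l+1$; compare \cite{CP}. Hence $\sum_l\varpi_l=1$ for every non-empty $A$, which says that $J_0=DT$. Also $\varpi_l\le l\epsilon^2$, where $\epsilon=\sqrt{\nu_A}/u$. Splitting the sum at $l=1/\epsilon$ gives
\[
(\log P_0)(A)=P_0(A)\sum_l\varpi_l/l\le2\epsilon P_0(A).
\]
By \eqref{JJ0}, $J_1=P_0(J-J_0)\ge0$, and $P/P_0=(1-J_1)^{-1}$. Using \eqref{Tbar}, we find
\[
\log(P/P_0)=\sum_{l\ge1}J_1^l/l\le P/P_0-1=P(1-DT)-1\le P(1-D\bar T)-1 .
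\]
Insert these two bounds and $\bar T(A)\le u^{-2}P_0(A)$ in \eqref{two-id}. With $r=(\sum_{i\in A}y_i^2)^{1/2}=u^2\epsilon$, we have $P(A)/P_0(A)\ge\prod(1+y_i^2/24)\ge1+r^2/24$. Therefore
\[
K(A)\le\kappa(A)+\frac1{u^2}\,\frac{1+2r}{1+r^2/24}\le\kappa(A)+\frac6{u^2}.
\]

\paragraph{Step 4: The lower bound.}
Normalise the integral defining $P(A)$ to a probability measure $\mathbf P$. Under $\mathbf P$ the $s_i$ are independent, with distribution functions $F_i(r)=(\e^{rx_i}-1)/(\e^{y_i}-1)$ on $[0,u]$. They are the exponential clocks of the exploration in \cite{Lim}, conditioned to ring by time $u$ and reversed. A related bridge for equal weights appears in \cite{CS}. The martingale argument below adapts a standard proof of the ballot theorem of Tak\'acs \cite{Tak}. Put
\[
Y(r)=r-\sum_{i\colon s_i<r}x_i,\qquad H=\sup\{r\in(0,u/2]\colon Y(r)\le0\},\qquad\sup\varnothing=0 .
\]
If $H=0$, then almost surely the first block has weight greater than $u/2$. At most one block can be that heavy, and the sum defining $J^l(A)$ is symmetric in the $l$ blocks. Thus
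\begin{equation}\label{K-lower}
K(A)\ge\frac{(\log P)(A)}{P(A)}=\sum_l\frac{J^l(A)}{lP(A)}\ge\mathbf P(H=0).
\end{equation}

As $r$ decreases, $\mathbf 1_{\{s_i<r\}}/F_i(r)$ is a martingale. Hence so is
\[
M(r)=1-\sum_{i\colon s_i<r}\frac{x_i^2}{\e^{rx_i}-1}=\frac{Y(r)}r+\frac1r\sum_{i\colon s_i<r}x_i(1-h(rx_i)),
\]
and its mean is $\kappa(A)$. Start $M$ at $r=u/2$ and stop it at $H$. The stopped martingale is bounded, because $M\in[0,1]$ while $Y>0$, the jumps are upwards, and $M\le1$ always. On $\{H=0\}$ it ends at $1$. On $\{H>0\}$ we have $Y(H)\le0$. Since $1-h(y)\le y/2$, optional stopping gives
\begin{equation}\label{stopping}
\kappa(A)\le\mathbf P(H=0)+\frac1{2u^2}\sum_{i\in A}y_i^2\,\mathbf P(s_i<H).
\end{equation}

It remains to bound the last sum by a constant. Let $\mu_j=2F_j(u/2)/u$, so that $u\mu_j=2/(\e^{y_j/2}+1)\le\e^{-y_j/4}$. The variable $s_j'=F_j(s_j)/\mu_j$ is uniform on $[0,1/\mu_j]$. As $F_j$ is convex, $s_j<r'\le u/2$ implies $s_j'<r'$. Given $s_i=r<u/2$, the event $\{s_i<H\}$ therefore implies
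\[
\sup_{r\le r'\le u/2}\ \frac1{r'}\sum_{j\ne i}x_j\mathbf 1_{\{s_j'<r'\}}\ge1-\frac{x_i}r .
\]
The process under the supremum is again a reversed martingale. Multiply it by $ur/4$, exponentiate and apply Doob's inequality. This yields
\[
\mathbf P(s_i<H\mid s_i=r)\le\e^{(y_i-ur)/4}\prod_{j\in A}\big(1+\mu_jr(\e^{y_j/4}-1)\big)\le\e^{y_i/4-\Theta r/u},
\]
where $\Theta=\sum_{j\in A}(y_j/4-1+\e^{-y_j/4})$. On $[0,u/2]$ the density of $s_i$ is at most $x_i\e^{y_i/2}/(\e^{y_i}-1)$. Integration over $r$ gives
\[
\sum_{i\in A}y_i^2\,\mathbf P(s_i<H)\le\frac1\Theta\sum_{i\in A}\frac{y_i^3\e^{3y_i/4}}{\e^{y_i}-1}\le C .
\]
Indeed, each term of the last sum is $O(y_i^2\wedge1)$, while the matching term of $\Theta$ has order $y_i^2\wedge y_i$. Now \eqref{K-lower} and \eqref{stopping} complete the proof. \qed

\section{The optimal tilt: Proof of Proposition \ref{prop-tilt}}\label{sec-tilt}

\paragraph{Step 1: The minimiser.}
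The function minimised in \eqref{I} equals
\[
\sum_i\big[p_i\log p_i+(1-p_i)\log(1-p_i)-p_i\log(\e^{ux_i}-1)\big]+Xu,\qquad u=\sum_ix_ip_i .
\]
At any interior point, its second derivative in a direction $d$ with $\sum d_i=0$ is
\[
\sum_i\frac{d_i^2}{v_i}-2\sum_ix_id_i\sum_i\tilde x_id_i+m\Big(\sum_ix_id_i\Big)^2\ge(4-2\nu)\sum_id_i^2 .
\]
The entropy has infinite slope at $0$ and $1$, so the minimum is interior. It is therefore unique, and smooth in $k$ by the implicit function theorem. The Lagrange equations are \eqref{saddle}, and the multiplier is $I'(k)=z$.

Put $\bar p_i=1-\e^{-y_i}$ and $\psi_i=z+\vartheta y_i$. Let $p_i(\psi)$ be the probability with odds $\e^\psi(\e^{y_i}-1)$. Then $p_i(0)=\bar p_i$, $p_i(\psi_i)=p_i$ and $p_i'(\psi)=p_i(\psi)(1-p_i(\psi))$. By \eqref{saddle},
\begin{equation}\label{theta-eq}
\theta u=\sum_iy_i\frac{p_i-\bar p_i}{\bar p_i}=\sum_ip_ih(y_i)(1-\e^{-\psi_i}).
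\end{equation}
Since also $\theta u=\vartheta\sum p_iy_i$, this rearranges to \eqref{z-eq}. Part (a) is proved.

\paragraph{Step 2: Signs.}
We show that $\theta,z>0$ for the minimiser at any $j\in[k,n)$. We have
\begin{equation}\label{E}
E:=\sum_iy_i(p_i-\bar p_i)=(1-\nu)u^2+\sum_iy_i(y_i-1+\e^{-y_i}),
\end{equation}
and the last sum lies between $u^2\Gamma(u)/\e$ and $u^2\Gamma(u)$.

Suppose that $\theta\le0$. Then \eqref{saddle} gives $X\ge j/u$, so $u\ge k/(2\sqrt n)$, and $E>0$ by (A3). Since $\psi_i$ is non-increasing in $x_i$, the indices with $p_i>\bar p_i$ are those of the smallest weights. Let $\bar p_*$ be the largest $\bar p_i$ among them. Then $(p_i-\bar p_i)/\bar p_i\ge(p_i-\bar p_i)/\bar p_*$ for every $i$. So \eqref{theta-eq} gives $\theta u\ge E/\bar p_*>0$, a contradiction.

Thus $\vartheta>0$. Consequently
\begin{equation}\label{g}
g_\vartheta(y)=\vartheta f(y)+h(y)(\e^{-\vartheta y}-1+\vartheta y)>0,
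\end{equation}
and $z>0$ by \eqref{z-eq}. As $I$ is continuous at $n$, it is increasing on $[k,n]$. We also learn that $p_i\ge\bar p_i$ and $p_1\ge p_2\ge\cdots$.

\paragraph{Step 3: Bounds on $u$ and $\vartheta$.}
Return to $j=k$. Let $l\ge k+bn$ be the number of weights that are at least $b/\sqrt n$. By monotonicity, $p_l\le k/l$ and $p_l\le u/(b^2\sqrt n)$. The first bound gives $1-p_l\ge b$. Hence
\[
\e^{z+\theta b/\sqrt n}\,\frac{bu}{\sqrt n}\le\frac{p_l}{1-p_l}\le\frac k{bn}\wedge\frac u{b^3\sqrt n}.
\]
So $z\le C$, $\theta\le C\sqrt n$ and $u\le k/(b^2\sqrt n)$. Conversely, $k\le u\sqrt n/b+np_l\le2u\sqrt n/b^2$. Thus $u\asymp k/\sqrt n$. By \eqref{E} and (A3),
\begin{equation}\label{Nsum}
E\asymp\sum_iy_i^2(y_i\wedge1)=u^2\Gamma(u)\asymp N .
\end{equation}

For $y_i\le1$ and $\psi\in[0,1]$ we have $p_i'(\psi)\ge cy_i$, so $p_i-\bar p_i\ge cy_i(\theta x_i\wedge1)$. Since $\sum_{y_i>1}x_i^2\le\Gamma(u)$, it follows that $E\ge cu^2(\Gamma(\theta)-\Gamma(u))$. Therefore $\Gamma(\theta)\le C\Gamma_k$, and (A2) gives $\theta\wedge\sqrt n\le Ck/\sqrt n$. As $\theta\le C\sqrt n$, we conclude that $\vartheta\le C$. In particular, $p_i\asymp y_i\wedge1$.

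\paragraph{Step 4: The remaining orders.}
Let $B=(2/b)^{2/b}$, and define
\[
\BB=\{i\colon b\le x_i\sqrt n\le B\}\ \subseteq\ \JJ=\{i\colon x_i\le B\sqrt n/k\}.
\]
The set $\JJ$ contains every $i$ with $y_i\le1$. On $\JJ$ we have $y_i\le C$ and $v_i\asymp y_i$. By (A1) and \eqref{basic}, $|\BB|\ge bn/2$, and $y_i\asymp k/n$ on $\BB$. By (A2),
\begin{equation}\label{cubes}
t\sum_{i\colon x_i\le B/t}x_i^3\ge\Gamma(t)-\Gamma(t/B)\ge\Gamma(t)/2,\qquad0<t\le\sqrt n .
\end{equation}
Hence
\begin{equation}\label{BJ}
\sum_{i\in\BB}y_i\asymp\sum_iy_i\asymp k,\qquad\sum_{i\in\JJ}y_i^3\asymp N .
\end{equation}

Each of $v$, $u^2m$ and $\sum p_ih(y_i)\e^{-\vartheta y_i}$ is at most $k$, and restriction to $\BB$ shows that each is at least $ck$. By \eqref{g}, $g_\vartheta(y)\asymp\vartheta f(y)\asymp\vartheta y(y\wedge1)$. So \eqref{Nsum} gives $u^2\kappa\asymp N$, and \eqref{z-eq} gives $z\asymp\vartheta N/k$. Next, $p_i-\bar p_i\le C\psi_iy_i\e^{-y_i}$, whence
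\[
cN\le E\le C(zu^2+\vartheta N)\le C\vartheta N .
\]
Thus $\vartheta\asymp1$ and $z\asymp N/k$.

From $\KL(p_i\|\bar p_i)=\int_0^{\psi_i}\psi\,p_i'(\psi)\,d\psi$ we get $c\sum_{i\in\JJ}y_i^3\le I(k)\le zk+\vartheta E$. So $I(k)\asymp N$.

Finally, $\sum v_ix_i^2\asymp\Gamma_k$ by \eqref{Nsum} and \eqref{BJ}, and $S_{11},|S_{12}|,S_{22}\le\sum v_ix_i^2\le\nu/4$. Thus $1-\nu/2\le(1-S_{12})^2-S_{11}S_{22}\le2$. Since $m(\sum v_ix_i)^2/v\le mu^2/v\le C$ and $m\Gamma_k\ge c$,
\[
\Delta/v\asymp1+mS_{11}\asymp1+m\sum_iv_ix_i^2\asymp m\Gamma_k .
\]
This completes part (b).

\paragraph{Step 5: Dependence on $k$.}
A dot denotes $d/dk$. Let $\mu_1=\sum v_ix_i/v$ and $\mu_2=\sum v_i\tilde x_i/v$. By \eqref{basic}, $0\le\mu_2\le\mu_1\le Cu/k\le C\Gamma_k/u$. Differentiating \eqref{saddle} and using $\sum\dot p_i=1$, we find
\begin{equation}\label{pdot}
\dot p_i=v_i\big[1/v+\dot\theta(x_i-\mu_1)+\dot u(\tilde x_i-\mu_2)\big].
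\end{equation}
Substitute this into $\dot u=\sum x_i\dot p_i$ and $\dot\theta=1/u+\sum\tilde x_i\dot p_i-m\dot u$. The result is
\[
(1-S_{12})\dot u-S_{11}\dot\theta=\mu_1,\qquad(m-S_{22})\dot u+(1-S_{12})\dot\theta=1/u+\mu_2 .
\]
This system has determinant $\Delta/v$. By Cramer's rule,
\[
(\Delta/v)\,\dot u=O(\Gamma_k/u),\qquad(\Delta/v)\,\dot\theta=(1-um\mu_1)/u+O(\Gamma_k/u).
\]
Now $um\mu_1=(u^2m/v)(\sum v_iy_i/u^2)$. Both factors are $1+O(\Gamma_k)$, because
\[
|u^2m-v|\le C\sum_ip_iy_i=Cu^2\le C\Gamma_kv,\qquad u^2-\sum_iv_iy_i=\sum_ip_i^2y_i\le CN .
\]
Hence $\dot u$ and $\dot\theta$ are $O(1/(um))=O(u/k)$. With \eqref{pdot}, this gives
\[
|\dot\vartheta|\le C/k,\qquad|\dot y_i|\le Cy_i/k,\qquad|\dot{\tilde x}_i|\le Cx_i/k,\qquad|\dot v_i|\le|\dot p_i|\le Cv_i(1+y_i)/k\le Cp_i/k .
\]

We now differentiate term by term. The sums $v$, $u^2m$ and $\sum p_ih(y_i)\e^{-\vartheta y_i}$ have order $k$ and derivative $O(1)$. The sums $u^2\kappa$ and $\sum p_ig_\vartheta(y_i)$ have order $N$ and derivative $O(N/k)$, since $yf'$, $yg_\vartheta'$ and $\partial_\vartheta g_\vartheta$ are $O(y(y\wedge1))$. By \eqref{z-eq} and $z\le C$, this proves (c) for $z$ and $\kappa$. The derivatives of $S_{11},S_{12},S_{22}$ are $O(\Gamma_k/k)$, since $\sum v_i(1+y_i)x_i^2$ and $u^2/k$ are $O(\Gamma_k)$. So $\Delta/v$ has derivative $O(m\Gamma_k/k)$, which proves (c) for $\Delta$. \qed

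\section{Gaussian fluctuations: Proof of Proposition \ref{prop-count}}\label{sec-gauss}

Call a real linear form $L=\sum a_j\xi_j$ \emph{admissible} if $|a_j|\le Cy_j$ for all $j$. For a function $\Phi$ of $A$, write
\[
\langle\Phi\rangle=\tE\big[\Phi\,\e^{\delta\tilde\delta}\,\mathbf 1_{\{|A|=k\}}\big].
\]

\subsection{A local limit estimate}

\begin{Lemma}[Gaussian approximation]\label{lem-fourier}
Let $L$ be admissible and $cm\le m'\le m$. Then
\begin{itemize}
\item[\rm(a)] $\langle\e^{L/\sqrt N-m'\delta^2/2}\rangle\le C\Delta^{-1/2}$;
\item[\rm(b)] $\langle\e^{-m\delta^2/2}\rangle=(2\pi\Delta)^{-1/2}(1+O(1/N))$;
\item[\rm(c)] $\langle L\,\e^{-m\delta^2/2}\rangle$ and $\langle L\,m\delta^2\e^{-m\delta^2/2}\rangle$ are $O(\Delta^{-1/2})$.
\end{itemize}
\end{Lemma}

\noindent\emph{Proof.} For complex $w$ with $|w|\le1$, let $\mathcal H(w)=\langle\e^{wL/\sqrt N-m'\delta^2/2}\rangle$. Write $\delta\tilde\delta=\frac14(\delta+\tilde\delta)^2-\frac14(\delta-\tilde\delta)^2$. We linearise each of the three squares by a Gaussian integral (the Hubbard--Stratonovich transformation), and express $\mathbf 1_{\{|A|=k\}}$ by Fourier inversion. With $\chi_j(\zeta)=\tE[\e^{\zeta\xi_j}]$, this gives
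\begin{equation}\label{fourier}
\mathcal H(w)=\frac{(2\pi)^{-5/2}}{\sqrt{m'}}\int_{\mathbb R^3\times[-\pi,\pi]}\mathcal F\,ds_1\,ds_2\,dt\,d\phi,\qquad
\mathcal F=\e^{-(s_1^2+s_2^2+t^2/m')/2}\prod_j\chi_j(\zeta_j),
\end{equation}
where
\[
\zeta_j=\frac{wa_j}{\sqrt N}+s_1\frac{x_j+\tilde x_j}{\sqrt2}+\ii\Big(\phi+tx_j+s_2\frac{x_j-\tilde x_j}{\sqrt2}\Big).
\]
Let $r_j$ and $\omega_j$ be the real and imaginary parts of $\zeta_j$, and put
\[
R=1+|s_1|+|s_2|+\sqrt{\Gamma_k}\,|t|+\sqrt k\,|\phi| .
\]

\paragraph{Step 1: Domination.}
We show that
\begin{equation}\label{dom}
|\mathcal F|\le C\e^{-cR}\qquad\text{when }|s_1|\le u .
\end{equation}
By \eqref{Nsum}, $y_j\le C\sqrt N$. Hence $\log\tE[\e^{sL/\sqrt N}]\le C\sum v_jy_j^2/N\le C$ for $|s|\le3$. H\"older's inequality with exponents $3/2$ and $3$, together with \eqref{hoeff}, gives
\begin{equation}\label{real}
\prod_j\chi_j(r_j)\le C\e^{9s_1^2/20}.
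\end{equation}
By \eqref{poly}, the region $|s_1|>u$ thus makes a negligible contribution to \eqref{fourier}.

Let $\|\cdot\|$ be the distance to $2\pi\mathbb Z$. A Bernoulli variable of variance $v'$ has a characteristic function of squared modulus $1-2v'(1-\cos\omega)$. For $|s_1|\le u$ and $j\in\JJ$ we have $|r_j|\le C$, so the variance of $\xi_j$ after tilting by $r_j$ is at least $cy_j$. Thus $|\chi_j(\zeta_j)|\le\chi_j(r_j)\e^{-cy_j\|\omega_j\|^2}$, and \eqref{real} yields
\[
|\mathcal F|\le C\e^{-s_1^2/20-c\RR},\qquad\RR=1+s_2^2+t^2/m+\sum_{j\in\JJ}y_j\|\omega_j\|^2 .
\]
Write $\omega_j=\phi+tx_j+d_j$. By \eqref{BJ}, $\sum_{\JJ}y_jd_j^2\le C(1+s_2^2)$. Also $\sum_\BB y_jt^2x_j^2\le Ct^2k/n\le Ct^2/m$. The triangle inequality for $\|\cdot\|$, used first on $\BB$ and then on $\JJ$, gives
\begin{equation}\label{phi-t}
k\phi^2\le C\RR,\qquad\sum_{j\in\JJ}y_j\|tx_j\|^2\le C\RR .
\end{equation}
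Let $t_*=u\vee|t|$. If $Bt_*\le\sqrt n$, restrict the last sum to $x_j\le1/t_*$ and apply \eqref{cubes} at $Bt_*$. This shows that $\RR\ge ct^2\Gamma_ku/t_*$. If $Bt_*>\sqrt n$, the same bound follows from $t^2/m\asymp t^2u/\sqrt n$. Since $u^2\Gamma_k\ge c$ and $\RR\ge1$, we get $\RR\ge c\sqrt{\Gamma_k}\,|t|$ in both cases. With \eqref{phi-t}, this proves \eqref{dom}.

As $km\Gamma_k\asymp\Delta$, for each fixed $q$ we have
\begin{equation}\label{volume}
m^{-1/2}\int_{\mathbb R^4}R^q\e^{-cR}\,ds_1\,ds_2\,dt\,d\phi=O(\Delta^{-1/2}).
\end{equation}
Hence restricting \eqref{fourier} to $\Omega=\{R\le N^{1/6}\}$ costs $O(\Delta^{-1/2}/N)$. By \eqref{basic}, $\Omega$ lies inside $\{|s_1|\le u,\ |\phi|\le\pi\}$.

\paragraph{Step 2: Expansion on $\Omega$.}
On $\Omega$,
\[
|\zeta_j|\le CR\big(k^{-1/2}+y_jN^{-1/2}\big)\le CN^{-1/3}(1+y_j).
\]
So $v_j\e^{|\zeta_j|}\le Cy_j\e^{-y_j/2}$, and $|\chi_j(\zeta_j)-1|\le v_j|\zeta_j|^2\e^{|\zeta_j|}\le1/2$. Taylor expansion gives
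\[
\log\chi_j(\zeta_j)=\tfrac12v_j\zeta_j^2+\tfrac16v_j(1-2p_j)\zeta_j^3+O\big(y_j\e^{-y_j/2}|\zeta_j|^4\big).
\]
By \eqref{Nsum}, \eqref{BJ} and $N\le2k$, we have $\sum_jy_j\e^{-y_j/2}|\zeta_j|^q\le CR^qN^{1-q/2}$ for $q=3,4$. Let $\mathcal F_0$ be $\mathcal F$ with each $\chi_j(\zeta_j)$ replaced by $\e^{v_j\zeta_j^2/2}$. On $\Omega$ we then have $|\mathcal F_0|\asymp|\mathcal F|$ and
\begin{equation}\label{edgeworth}
\mathcal F=\mathcal F_0\big(1+\mathcal Q+O(R^6/N)\big),\qquad\mathcal Q=\tfrac16\sum_jv_j(1-2p_j)\zeta_j^3=O(R^3/\sqrt N).
\end{equation}

\paragraph{Step 3: Integration.}
Part (a) follows from \eqref{dom} and \eqref{volume}. From now on $m'=m$.

For (b), take $w=0$. Then $\mathcal F_0$ is even and $\mathcal Q$ is odd in $(s_1,s_2,t,\phi)$, so $\mathcal F_0\mathcal Q$ integrates to zero over $\Omega$. The bound \eqref{dom} holds for $\mathcal F_0$ on all of $\mathbb R^4$, by the same proof with $|\cdot|$ in place of $\|\cdot\|$. Up to an error $O(\Delta^{-1/2}/N)$, we may therefore replace the integral in \eqref{fourier} by that of $\mathcal F_0$ over $\mathbb R^4$.

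This amounts to taking the $\xi_j$ to be independent centred Gaussians of variance $v_j$. The result is the density $(2\pi v)^{-1/2}$ of $\sum\xi_j$ at $0$, times the mean of $\e^{\delta\tilde\delta-m\delta^2/2}$ given $\sum\xi_j=0$. Under this conditioning, $(\delta,\tilde\delta)$ has covariances $S_{11},S_{12},S_{22}$. The mean is thus
\[
\det\left[\begin{pmatrix}1&0\\0&1\end{pmatrix}-\begin{pmatrix}S_{11}&S_{12}\\S_{12}&S_{22}\end{pmatrix}\begin{pmatrix}-m&1\\1&0\end{pmatrix}\right]^{-1/2}=(\Delta/v)^{-1/2},
\]
which proves (b).

For (c), note that $\int_\Omega\mathcal F_0$ is an even function of $w$. By \eqref{edgeworth}, $\mathcal H(w)-\mathcal H(-w)=O((N\Delta)^{-1/2})$ on $|w|=1$. Cauchy's estimate gives the same bound for $\mathcal H'(0)=N^{-1/2}\langle L\e^{-m\delta^2/2}\rangle$. Inserting $m\delta^2$ into the definition of $\mathcal H$ multiplies $\mathcal F$ by $1-t^2/m$. This factor is even and $O(R^2)$, so the same argument applies. \qed

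\subsection{Completion of the proof of Proposition \ref{prop-count}}

Let $\mathcal G=\{|\delta|\le u/2\}$. Hoeffding's inequality and \eqref{poly} show that $\tP(\mathcal G^c)$ is negligible. By Lemma \ref{lem-change} and H\"older's inequality, so is $\langle\mathbf 1_{\mathcal G^c}\rangle$. We use \eqref{light} for the sets with $x_A\le1$, and $K(A)\le7$ for the other sets in $\mathcal G^c$. Then \eqref{first-moment} and \eqref{change} give, up to a negligible error,
\begin{equation}\label{reduced}
\e^{I(k)}\E[Z_k]=\big\langle K(A)\,\e^{-\hat m\delta^2/2}\,\mathbf 1_{\mathcal G}\big\rangle .
\end{equation}

We expand $K(A)$ and $\hat m$ on $\mathcal G\cap\{|A|=k\}$. Put $\epsilon=\delta/u$, so that $|\epsilon|\le1/2$. The form $N\epsilon$ is admissible because $N\le Cu^2$. We have
\[
u^2\kappa(A)=\sum_{i\in A}\frac{f((1+\epsilon)y_i)}{(1+\epsilon)^2},\qquad
u^2m_A(u+s\delta)=\sum_{i\in A}\frac{\sigma((1+s\epsilon)y_i)}{(1+s\epsilon)^2}.
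\]
Expand both sums to first order in $\epsilon$, with a second-order remainder.

In the first sum, the $i$th term and its first two derivatives are $O(f(y_i))$. Here $f(y_i)\le y_i$ and $\sum p_if(y_i)=u^2\kappa\asymp N$. So each Taylor coefficient, and the bound on the second derivative, is a deterministic $O(N)$ term plus an admissible form.

In the second sum, the second derivative of each term is bounded. At $\epsilon=0$, the $i$th term is $1+O(y_i)$ and its derivative is $s(-2+O(y_i))$. Since $\sum\xi_i=0$, each Taylor coefficient is a deterministic $O(k)$ term plus an admissible form.

Now apply Proposition \ref{prop-conn} and $N\le2k$. There are admissible forms $L,L'$ such that
\[
\frac{K(A)}\kappa=1+\frac LN+O\Big(\frac{1+\MM^2}N\Big),\qquad\frac{\hat m}m=1+\frac{L'}N+O\Big(\frac{\MM^2}N\Big).
\]
Here $\sqrt N\MM$ is a sum of the absolute values of a bounded number of admissible forms, including $L$ and $L'$.

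For $t\in[u/2,3u/2]$ we have $\sum_{i\in A}tx_i\le Cu^2\le Ck$. So at least half of the vertices of $A$ have $\sigma(tx_i)\ge c$, and $\hat m\ge cm$. It follows that, with $m'=cm$ for a small enough $c$,
\[
\frac{K(A)}\kappa\,\e^{-\hat m\delta^2/2}=\Big(1+\frac LN-\frac{L'}{2N}\,m\delta^2\Big)\e^{-m\delta^2/2}+O\big(N^{-1}\e^{\MM-m'\delta^2/2}\big).
\]
Insert this in \eqref{reduced}. Admissible forms are $O(n)$, so $\mathbf 1_{\mathcal G}$ can be dropped from the explicit terms at a negligible cost. The factor $\e^\MM$ is at most a sum of boundedly many terms $\e^{L''/\sqrt N}$ with $L''$ admissible. Lemma \ref{lem-fourier} therefore gives
\[
\e^{I(k)}\E[Z_k]=\frac\kappa{\sqrt{2\pi\Delta}}\big(1+O(1/N)\big),
\]
as claimed. \qed

\end{document}
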